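\documentclass{amsart}
\usepackage{tikz,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Piecewise Boolean algebras, coherence, and orientability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
  A poset consists of the Boolean subalgebras of a piecewise Boolean algebra if and only if it is a piecewise Boolean domain that is coherent and orientable.
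  Neither condition can be dropped, which corrects a characterisation by Heunen, and no first-order sentence can replace the second.
  We reduce the criterion to three axioms about points and lines, and classify all algebras with a given domain.
  We also answer a question of Harding and Lindenhovius on the geometries of Boolean algebras.
\end{abstract}

\section{Introduction}

Questions that can be asked together form a Boolean algebra. A quantum system offers many such families of questions, which overlap without merging into a single one. Kochen and Specker captured this in what is now called a \emph{piecewise Boolean algebra}~\cite{kochenspecker,vdbergheunen}. Suppose you are shown the poset $\Sub(P)$ of Boolean subalgebras of such an algebra $P$, with all labels erased. Can you tell that it came from an algebra, and can you tell which?

For Boolean algebras both answers are classical: Sachs proved that $\Sub(P)$ determines $P$~\cite{sachs}, and Gr\"atzer, Koh and Makkai described the lattices that occur~\cite{gkm}. Harding and Navara extended the first result to orthomodular lattices and posets~\cite{hardingnavara}. For piecewise Boolean algebras, Heunen introduced \emph{piecewise Boolean domains}, the Scott domains whose compact elements have dual partition lattices as downsets. His main theorem states that these are exactly the posets $\Sub(P)$~\cite[Theorem~9]{heunen}.\footnote{Numbered references to~\cite{heunen} and~\cite{hardinglindenhovius} follow the arXiv versions.}

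That statement turns out to be false, for two independent reasons. First, pairwise compatible parts of $P$ are jointly compatible, so $\Sub(P)$ must be \emph{coherent}. The second reason is global. An atom of $\Sub(P)$ holds a question and its negation, and the order lets you track which is which from one part to the next. In a piecewise Boolean domain you may travel around a loop and return to find the two exchanged, as on a M\"obius strip. We call the domain \emph{orientable} when this never happens.

Our main result, Theorem~\ref{thm:main}, is that there are no further obstructions: the posets $\Sub(P)$ are precisely the coherent orientable piecewise Boolean domains. It has no hypotheses on size, height, or small blocks. It also comes in a form that dispenses with partition lattices. The elements of height one and two determine the entire poset, and three independent axioms say which configurations of them occur. One of these axioms concerns loops of every length, and this is unavoidable: no first-order sentence recognises the posets $\Sub(P)$, even among finite ones of height three (Theorem~\ref{thm:firstorder}).

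The question of which algebra we are looking at also has a complete answer: the algebras with a given domain correspond to its orientations up to symmetry (Theorem~\ref{thm:classification}). There can be many. For instance, the domain of the projections on a Hilbert space determines them among piecewise Boolean algebras except in dimension three, where it is shared by an algebra that violates the conclusion of the Kochen--Specker theorem.

The closest earlier work concerns orthoalgebras. Harding, Heunen, Lindenhovius and Navara characterised their posets of Boolean subalgebras by the existence of \emph{directions}, and pictured them by points, lines and planes~\cite{hhln}. Harding and Lindenhovius specialised this to orthomodular posets, orthomodular lattices and Boolean algebras~\cite{hardinglindenhovius}. We take from these papers the geometric language, the triangle axiom, the idea of labelling the lines through a point with two values, and Lemma~\ref{lem:omp} below. Their structures have a transitive order, which makes the labelling at each point unique up to reversal. Piecewise Boolean algebras need not be transitive, and this is the source of both the global obstruction and the failure of uniqueness. In the transitive case we observe that loops of length three suffice. This settles the problem, left open in~\cite[Remark~2.18]{hardinglindenhovius}, of describing the geometries of Boolean algebras without directions, by finitely many forbidden configurations.

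The paper is laid out as follows. Section~\ref{sec:pbool} collects what we need about piecewise Boolean algebras, and Section~\ref{sec:domains} exhibits the two obstructions. Section~\ref{sec:geometry} passes to points and lines and proves the characterisation. Section~\ref{sec:orientation} classifies the algebras with a given domain, Section~\ref{sec:oml} treats the orthomodular case, and Section~\ref{sec:future} lists some questions that remain.

\section{Piecewise Boolean algebras}\label{sec:pbool}

\begin{definition}
  A \emph{piecewise Boolean algebra} is a set $P$ with constants $0,1$, a unary operation $\neg$, a reflexive symmetric relation $\odot$ of \emph{commeasurability}, and operations $\wedge,\vee$ defined on commeasurable pairs. Each pairwise commeasurable subset must extend to a pairwise commeasurable subset that these operations make into a Boolean algebra. \emph{Morphisms} preserve $\odot$, the constants, and the operations.
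\end{definition}

Throughout, algebras have $0 \neq 1$ and posets are nonempty. A \emph{Boolean subalgebra} of $P$ is a pairwise commeasurable subset containing $0,1$ and closed under the operations. These form a poset $\Sub(P)$, whose atoms are the subalgebras $[x]=\{0,x,\neg x,1\}$ for $x \neq 0,1$. Two distinct atoms with an upper bound generate a subalgebra with $8$ or $16$ elements. If $B$ is a Boolean algebra with $n$ atoms and $2^n$ elements, then $\Sub(B)$ is dual to the lattice $\Pi_n$ of partitions of $n$ things.

A cover $l$ of an atom $a=[x]$ of $\Sub(P)$ has eight elements. We call its set of three atoms a \emph{frame}. Exactly one of $x$ and $\neg x$ belongs to this frame; write $s(a,l)$ for it. The order of $\Sub(P)$ detects how this element varies with $l$.

\begin{lemma}\label{lem:sides}
  Let $l,m \in \Sub(P)$ cover an atom $a$ and have a common upper bound. The following are equivalent:
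  \begin{enumerate}[(a)]
    \item $s(a,l) \neq s(a,m)$;
    \item $l \vee m$ has four atoms, and each nontrivial element of $a$ is a join of two of them;
    \item the interval $[a,l \vee m]$ has exactly four elements.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a=[x]$, and let $x$ and $\neg x$ be joins of $i$ and $j$ atoms of $l \vee m$. Then $[a,l \vee m]$ is dual to $\Pi_i \times \Pi_j$. Now $l$ arises from $a$ by splitting $\neg s(a,l)$ in two, and likewise for $m$. If (a) holds, then $i=j=2$. If not, then one of $i,j$ is $1$ and the other is $2$, $3$ or $4$, so the interval has $2$, $5$ or $15$ elements.
\end{proof}

We will verify the Boolean axioms by way of orthomodular posets, for which the following description is convenient~\cite{fgr}. An \emph{orthoalgebra} has a commutative partial operation $\oplus$ such that: if $(x \oplus y) \oplus z$ is defined, it equals $x \oplus (y \oplus z)$; each $x$ has a unique $\neg x$ with $x \oplus \neg x = 1$; and $x \oplus x$ is defined only for $x=0$. Elements are \emph{orthogonal} when their sum is defined, and $x \leq y$ means that $x$ is orthogonal to $\neg y$. An \emph{orthomodular poset} is an orthoalgebra in which any three pairwise orthogonal elements have a sum. Its subalgebras are the subsets containing $0$ that are closed under $\neg$ and $\oplus$.

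We use the following standard facts about an orthomodular poset $A$, see~\cite{kalmbach,ptak}. Finitely many nonzero elements with sum $1$ are the atoms of a Boolean subalgebra. Meets in a Boolean subalgebra are meets in $A$. If any two elements lie in a Boolean subalgebra, then $A$ is a Boolean algebra. If $A$ is a lattice, it is a piecewise Boolean algebra with the same Boolean subalgebras. The notation $[x]$ and $s(a,l)$, and the word frame, apply to $A$ as well.

\section{Piecewise Boolean domains}\label{sec:domains}

This section recalls Heunen's conditions, adds two more, and shows that both are needed. Write $\down x$ for the downset of $x$, and $\At(x)$ for the set of atoms in it.

\begin{definition}[\cite{heunen}]\label{def:domain}
  A \emph{piecewise Boolean domain} is a poset in which:
  \begin{enumerate}
    \item[(1)] directed subsets have suprema;
    \item[(2)] nonempty subsets have infima;
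    \item[(3)] every element is a directed supremum of compact elements;
    \item[(4)] $\down k$ is dual to some $\Pi_n$ whenever $k$ is compact.
  \end{enumerate}
\end{definition}

Call a subset \emph{bounded} when it has an upper bound; by (2) it then has a supremum. Two covers $l,m$ of an atom $a$ are \emph{opposite} when they are bounded and $[a,l \vee m]$ has exactly four elements.

\begin{definition}
  A piecewise Boolean domain is \emph{coherent} when it satisfies (5), and \emph{orientable} when it satisfies (6):
  \begin{enumerate}
    \item[(5)] any three pairwise bounded elements are bounded;
    \item[(6)] if $l_0,l_1,\ldots,l_n=l_0$ cover the same atom, and each pair $l_i,l_{i+1}$ is bounded, then an even number of these pairs are opposite.
  \end{enumerate}
\end{definition}

Coherence is familiar in domain theory~\cite{plotkin}, and in physics as Specker's principle. Orientability says that certain signed graphs are balanced in the sense of Harary~\cite{harary}.

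\begin{proposition}\label{prop:necessary}
  For every piecewise Boolean algebra $P$, the poset $\Sub(P)$ is a coherent orientable piecewise Boolean domain.
\end{proposition}
\begin{proof}
  Conditions (1)--(4) are~\cite[Proposition~5]{heunen}: directed suprema are unions, infima are intersections, and the compact elements are the finite subalgebras. The union of pairwise bounded subalgebras is pairwise commeasurable, giving (5). In (6), with atom $a$, the element $s(a,l_i)$ takes two possible values, returns to where it started, and by Lemma~\ref{lem:sides} changes exactly at the opposite pairs.
\end{proof}

\begin{example}\label{ex:triangle}
  Order by inclusion the empty set, the six singletons $\{a_i\}$ and $\{b_i\}$, and the three sets $\{a_i,b_i,a_{i+1}\}$, for $i \in \Z/3$. This well-known loop of order three is a piecewise Boolean domain. It is orientable, as no two distinct covers of an atom are bounded. It is not coherent, as witnessed by $\{a_0\},\{a_1\},\{a_2\}$.
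\end{example}

\begin{example}\label{ex:moebius}
  For $n \geq 4$, take symbols $a$ and $b_i,c_i,d_i,e_i$ for $i \in \Z/n$. Let $M_n$ consist of the empty set, all singletons, and the sets
  \begin{gather*}
    l_i=\{a,b_i,c_i\}, \qquad \pi_i=\{a,b_i,c_i,b_{i+1},c_{i+1},d_i,e_i\},\\
    \{b_i,b_{i+1},d_i\},\quad \{c_i,c_{i+1},d_i\},\quad \{b_i,c_{i+1},e_i\},\quad \{c_i,b_{i+1},e_i\},
  \end{gather*}
  ordered by inclusion. Each $\down \pi_i$ is dual to $\Pi_4$, and is closed under intersections. Moreover $\pi_{i-1} \cap \pi_i = l_i$, and other pairs $\pi_i \neq \pi_j$ meet in $\{a\}$. So $M_n$ is closed under intersections, and is a piecewise Boolean domain.

  For $x \in M_n$, the set $\{j \mid x \subseteq \pi_j\}$ is a singleton, a pair of neighbours, or all of $\Z/n$. Because $n \geq 4$, pairwise intersecting sets of this kind have a common element. Hence $M_n$ is coherent.

  The atoms $b_i$ and $c_i$ have no opposite covers, and $d_i$ and $e_i$ have just two covers each, so (6) holds at these atoms. The covers of $a$ are the $l_i$. Two of them are bounded only when they are equal or neighbours, and neighbours are opposite. Thus $M_n$ is orientable precisely when $n$ is even.
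\end{example}

By Proposition~\ref{prop:necessary}, both Example~\ref{ex:triangle} and $M_5$ contradict~\cite[Theorem~9]{heunen}. They affect different steps of its proof. That proof first builds a diagram of Boolean algebras over the domain by propagating a choice from one cover of an atom to the others, which need not be consistent around a loop. It then assumes that each Boolean subalgebra of the colimit comes from a single algebra in the diagram, which requires coherence.

\section{Points and lines}\label{sec:geometry}

We now work towards the converse of Proposition~\ref{prop:necessary}, by building an algebra from the elements of height one and two.

A \emph{geometry} is a set of \emph{points} with a family of three-element subsets, called \emph{lines}, such that two distinct points lie on at most one line. A \emph{subspace} is a set of points containing each line that it meets twice. A \emph{triangle} is a set of three pairwise collinear points that is not a line. A \emph{plane} is a subspace consisting of four \emph{corners} $c_1,\ldots,c_4$ and three \emph{midpoints} $e_{12}=e_{34}$, $e_{13}=e_{24}$, $e_{14}=e_{23}$, whose lines are exactly the six sets $\{c_i,c_j,e_{ij}\}$; see Figure~\ref{fig:plane}. By inspection, a plane is the least subspace containing any one of its triangles, or any two of its lines. Its only non-collinear pairs are the pairs of midpoints.

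\begin{figure}[h]
  \begin{tikzpicture}[scale=1.2,font=\small]
    \draw (0,0) -- (2,0) -- (1,1.732) -- cycle;
    \draw (0,0) -- (1.5,.866); \draw (2,0) -- (.5,.866); \draw (1,1.732) -- (1,0);
    \foreach \p in {(0,0),(2,0),(1,1.732),(1,.577)} \fill \p circle (2pt);
    \foreach \p in {(1,0),(.5,.866),(1.5,.866)} \draw[fill=white] \p circle (2pt);
  \end{tikzpicture}
  \caption{A plane, with corners in black and midpoints in white.}
  \label{fig:plane}
\end{figure}

Two points are \emph{compatible} when they are equal, collinear, or in a common plane. Two lines are \emph{compatible} when all their points are pairwise so. Two distinct lines through $a$ are \emph{opposite} when they lie in a plane that has $a$ as a midpoint. A \emph{flat} is a subspace $S$ in which any two non-collinear points lie in a plane contained in $S$. The flats of a geometry $G$ form a poset $\Flat(G)$ under inclusion.

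\begin{definition}
  A geometry is \emph{piecewise Boolean} when:
  \begin{enumerate}
    \item[(T)] every triangle lies in a plane;
    \item[(C)] a point compatible with two points of a line, or with two midpoints of a plane, is compatible with every point of that line or plane;
    \item[(P)] if $l_0,l_1,\ldots,l_n=l_0$ pass through the same point, and each pair $l_i,l_{i+1}$ is compatible, then an even number of these pairs are opposite.
  \end{enumerate}
\end{definition}

Any subspace $S$ is a geometry in its own right. It inherits (T), and two of its lines are opposite in $S$ exactly when they are opposite in the whole geometry, since they generate any plane containing them.

\begin{definition}
  A \emph{signing} of a geometry gives a sign $\sigma(a,l) = \pm 1$ to each point $a$ on each line $l$. It is an \emph{orientation} when
  \[
    \sigma(a,l) \neq \sigma(a,m) \iff l \text{ and } m \text{ are opposite}
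  \]
  for all compatible lines $l,m$ through a point $a$. It is \emph{strict} when this holds for all lines $l,m$ through $a$, compatible or not.
\end{definition}

A strict orientation amounts to a direction at every point in the sense of~\cite{hardinglindenhovius}. Let $\Gamma_a$ be the graph of lines through $a$, with compatible lines adjacent. An orientation exists precisely when (P) holds: choose a sign at one vertex in each component of each $\Gamma_a$, and propagate it along paths.

Given a signing $\sigma$ of $G$, let $P(G,\sigma)$ be the set consisting of $0$, $1$, and all pairs $(a,\pm 1)$ with $a$ a point. Let $\neg$ exchange $0$ with $1$ and reverse signs. The \emph{frame} of a line $l$ is $\{(a,\sigma(a,l)) \mid a \in l\}$. For a set $S$ of points, let $P_S$ consist of $0$, $1$, and the pairs over $S$.

Conversely, let $A$ be a piecewise Boolean algebra or an orthomodular poset. Its geometry $G(A)$ has the subalgebras $[x]$ as points, and the triples of points inside eight-element Boolean subalgebras as lines. Two points of a line generate that subalgebra. Hence $G(A)$ is indeed a geometry, and every Boolean subalgebra gives a subspace whose lines are its own. In particular a sixteen-element one gives a plane, with its atoms at the corners. Naming the two nontrivial elements of each point $a$ as $(a,1)$ and $(a,-1)$ identifies the set $A$ with $P(G(A),\sigma)$, where the \emph{induced signing} $\sigma(a,l)$ is the sign of $s(a,l)$. The two meanings of frame then agree.

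The following lemma is essentially~\cite[Theorems~2.8 and~2.17]{hardinglindenhovius}, which rest on~\cite{hhln}. We give a direct proof, which also allows points that lie on no line.

\begin{lemma}\label{lem:omp}
  \leavevmode
  \begin{enumerate}[(a)]
    \item The geometry of an orthomodular poset satisfies \textup{(T)}, its planes are given by the sixteen-element Boolean subalgebras, and the induced signing is a strict orientation.
    \item Let $G$ satisfy \textup{(T)} and let $\sigma$ be a strict orientation. Then the rules
    \[
      x \oplus 0 = 0 \oplus x = x, \qquad x \oplus \neg x = 1, \qquad x \oplus y = \neg z \text{ for each frame } \{x,y,z\}
    \]
    make $P(G,\sigma)$ an orthomodular poset with geometry $G$. Its Boolean subalgebras are the sets $P_S$ for flats $S$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), suppose two lines have different signs at a common point. Their frames are then $\{u,x,y\}$ and $\{\neg u,z,w\}$, so $x \oplus y \oplus z \oplus w=1$. Hence the lines are opposite, in a plane that comes from a Boolean subalgebra.

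  Now take a triangle. If two of its sides have different signs at their common vertex, it lies in such a plane. Otherwise its vertices are $[x],[y],[z]$ with $x,y,z$ pairwise orthogonal. Their sum exists, and is not $1$ because the triangle is not a line. So again the triangle lies in a sixteen-element Boolean subalgebra. This proves (T). As a plane is generated by a triangle, every plane comes from such a subalgebra, and Lemma~\ref{lem:sides} applied there shows that opposite lines have different signs.

  For (b), the sum is well defined because two points lie on at most one line. It is clearly commutative, $x \oplus y=1$ only for $y=\neg x$, and $x \oplus x$ exists only for $x=0$. If $l$ is a line, then $P_l$ is a Boolean algebra with eight elements. Let $\pi$ be a plane. Two of its lines lie in no other plane, so its three lines through a corner $c_i$ have the same sign there, and determine one element $x_i$ over $c_i$. Its two lines through a midpoint have different signs there. Therefore $x_i \oplus x_j = \neg(x_k \oplus x_h)$ whenever $\{i,j,k,h\}=\{1,2,3,4\}$, and $P_\pi$ with $\oplus$ is the Boolean algebra with atoms $x_1,\ldots,x_4$.

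  For associativity, suppose $u=x \oplus y$ and $u \oplus z$ are defined. We may assume $x,y,z \neq 0$. Then $u \neq 1$, so $\{x,y,\neg u\}$ is the frame of a line $l$. If $z=\neg u$, compute in $P_l$. Otherwise $u$ and $z$ belong to the frame of a line $m$. As $l$ and $m$ have different signs at the point of $u$, they lie in a plane $\pi$, and we may compute in $P_\pi$. So we have an orthoalgebra.

  Let $x,y,z$ be nonzero and pairwise orthogonal. No nonzero element is orthogonal to both $x$ and $\neg x$, so they lie over three distinct, pairwise collinear points. By (T) these lie in a line or plane $K$, and the sum exists in $P_K$. Thus $P(G,\sigma)$ is an orthomodular poset. Its triples of nonzero elements with sum $1$ are the frames, so its geometry is $G$.

  The subalgebras are the sets $P_S$ for subspaces $S$. If $P_S$ is Boolean, any two points of $S$ generate a line or plane inside $S$, so $S$ is a flat. If $S$ is a flat, any two elements of the orthomodular poset $P_S$ lie in a Boolean subalgebra of it, so $P_S$ is Boolean.
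\end{proof}

An arbitrary orientation becomes strict on every flat. This lets us assemble a piecewise Boolean algebra one flat at a time.

\begin{theorem}\label{thm:geometry}
  Let $G$ be a piecewise Boolean geometry with an orientation $\sigma$. Then $P(G,\sigma)$ is a piecewise Boolean algebra with geometry $G$ and induced signing $\sigma$, and $S \mapsto P_S$ is an isomorphism $\Flat(G) \to \Sub(P(G,\sigma))$. Every piecewise Boolean algebra arises in this way, up to isomorphism.
\end{theorem}
\begin{proof}
  Any two lines in a flat $S$ are compatible, so $\sigma$ is strict on $S$. By Lemma~\ref{lem:omp}(b), $P_S$ is a Boolean algebra, whose subalgebras are the $P_{S'}$ for flats $S' \subseteq S$.

  Let $M$ be a maximal set of pairwise compatible points. Let $K$ be a line with two points in $M$, or a plane with two midpoints in $M$. By (C) the set $M \cup K$ is pairwise compatible, so $K \subseteq M$. In particular, $M$ is a flat.

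  Declare $x \odot y$ when one of $x,y$ is $0$ or $1$, or when they lie over compatible points. By Zorn's lemma, every pairwise commeasurable set lies in some $P_M$ with $M$ maximal as above. For $x \odot y$, define $x \wedge y$ and $x \vee y$ in any such $P_M$ containing $x$ and $y$. To see that $M$ does not matter, fix a flat $K$ as follows. If $x$ and $y$ involve at most one point, let $K$ be the set of points involved. Otherwise let $K$ be the line through their points, or, if there is none, a plane with those points as midpoints. Every eligible $M$ contains $K$, so the result may be computed in the subalgebra $P_K$.

  Thus the operations restrict to the Boolean structure on each $P_M$, and $P(G,\sigma)$ is a piecewise Boolean algebra. Its Boolean subalgebras are the subalgebras of the various $P_M$, that is, the sets $P_S$ for flats $S$. Those with eight elements come from the lines of $G$, and have the given frames as atoms.

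  Conversely, let $P$ be a piecewise Boolean algebra. A triangle of $G(P)$ is pairwise commeasurable, so lies in a Boolean subalgebra. By Lemma~\ref{lem:omp}(a) it lies in one with sixteen elements. This gives (T), shows that every plane comes from such a subalgebra, and hence that compatibility is commeasurability. In (C), the three given points lie in a Boolean subalgebra. It contains the line or plane in question, which two of these points generate; so (C) holds. Two compatible lines lie in a Boolean subalgebra, so the induced signing $\sigma$ is an orientation by Lemma~\ref{lem:omp}(a), and (P) follows. Finally, $P$ and $P(G(P),\sigma)$ have the same commeasurability relation and the same frames. The points of each Boolean subalgebra of $P$ form a flat, and a Boolean algebra is determined by its negation and its frames. So the operations agree too.
\end{proof}

It remains to connect domains with geometries.

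\begin{lemma}\label{lem:domain}
  Let $L$ be a coherent piecewise Boolean domain. Its atoms, with the sets $\At(l)$ for $l$ of height two as lines, form a geometry $G(L)$ satisfying \textup{(T)} and \textup{(C)}. The map $\At$ is an isomorphism $L \to \Flat(G(L))$, and $G(L)$ satisfies \textup{(P)} if and only if $L$ is orientable.
\end{lemma}
\begin{proof}
  By (3), elements of finite height are compact, and so are suprema of bounded finite sets of atoms. For compact $k$, use (4) to identify $\down k$ with $\Sub(B_k)$ for a finite Boolean algebra $B_k$. Each compact element, and hence each element, is the supremum of the atoms below it. So $\At$ is an order embedding.

  Two distinct bounded atoms have a join $k$ of height two or three, because $B_k$ is generated by two elements. Any element of height two above both is their join. Hence $G(L)$ is a geometry, each $\At(x)$ is a subspace, and $\At(k)$ is the geometry of $B_k$ for compact $k$. It follows that each $\At(x)$ is a flat, and that the covers of an atom are the lines through it.

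  Every finite pairwise bounded subset of $L$ is bounded: by (5) we may replace two of its members by their join, and use induction. By (1) the same holds for infinite subsets. So a triangle lies below a compact element, and by Lemma~\ref{lem:omp}(a) below one of height three. Thus (T) holds, the planes are the sets $\At(k)$ with $k$ of height three, and points are compatible exactly when they are bounded. Now (C) follows from (5) as in the previous proof. Two lines $l,m$ through a point are compatible exactly when they are bounded, and then the two meanings of opposite agree, by Lemma~\ref{lem:sides} in $B_{l \vee m}$. So (P) is equivalent to (6).

  Finally, let $S$ be a flat. It is pairwise bounded, so $x=\bigvee S$ exists. An atom $a \leq x$ is compact, so lies below $k=\bigvee F$ for some finite $F \subseteq S$. If $b,c \in S$, then $\At(b \vee c) \subseteq S$ because $S$ is a flat. Hence the members of $S \cap \At(k)$, regarded as subsets of $B_k$, together with $0$ and $1$ make up a subalgebra of $B_k$. It contains the members of $F$, so it is all of $B_k$. Thus $a \in S$, and $S=\At(x)$.
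\end{proof}

The characterisation now follows.

\begin{theorem}\label{thm:main}
  For a poset $L$, the following are equivalent:
  \begin{enumerate}[(a)]
    \item $L \cong \Sub(P)$ for a piecewise Boolean algebra $P$;
    \item $L$ is a coherent orientable piecewise Boolean domain;
    \item $L \cong \Flat(G)$ for a piecewise Boolean geometry $G$.
  \end{enumerate}
  In that case $G \cong G(L)$, so $L$ is determined by its elements of height at most two.
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:necessary} leads from (a) to (b), and Lemma~\ref{lem:domain} from (b) to (c). Given (c), choose an orientation by (P). Theorem~\ref{thm:geometry} then gives (a), with $G$ the geometry of $P$.
\end{proof}

\begin{remark}
  The three axioms are independent. The Fano plane fails only (T): all its points are collinear, and it contains no plane in our sense. The geometry $G(M_5)$ fails only (P), by Lemma~\ref{lem:domain}. For (C), glue three planes in a cycle, so that each shares one midpoint with each of the others, using two different midpoints. Every triangle, and every compatible pair of intersecting lines, lies in one of the three planes, so (T) and (P) hold. But each shared point is compatible with two midpoints of the remaining plane, and with none of its corners.
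\end{remark}

Conditions (5), (T) and (C) each involve a bounded number of elements, whereas (6) and (P) do not. No reformulation can avoid this.

\begin{theorem}\label{thm:firstorder}
  No first-order sentence in the language of posets singles out the posets $\Sub(P)$ among the finite coherent piecewise Boolean domains of height three.
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main} and Example~\ref{ex:moebius}, such a sentence would hold in $M_n$ exactly for even $n$. Apart from $\emptyset$ and $\{a\}$, the poset $M_n$ consists of ten types of element, with one of each type for each $i \in \Z/n$. Whether an element with index $i$ lies below one with index $j$ depends only on their types, and on which of $j=i$, $j=i+1$ and $i=j+1$ holds, if any. Expanding each quantifier over the types therefore yields a sentence about one permutation that holds in $(\Z/n,\, i \mapsto i+1)$, for $n \geq 4$, exactly when $n$ is even.

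  However, the theory of a permutation without finite orbits is complete, since its models are disjoint unions of copies of $\Z$ and so are determined by their cardinality when uncountable. Any finitely many of its axioms hold in all long cycles. By compactness, each sentence has the same truth value in all sufficiently long cycles, a contradiction.
\end{proof}

\section{Orientation}\label{sec:orientation}

We have seen that a domain and an orientation together make an algebra. This section determines how much the orientation matters. Lemma~\ref{lem:sides} shows that $s(a,l)$ really depends on $l$, which is why our orientations carry more data than the single choice per atom of~\cite[Section~6]{heunen}. First, we check that frames control morphisms.

\begin{proposition}\label{prop:morphisms}
  A function $f \colon P \to Q$ between piecewise Boolean algebras is a morphism if and only if it preserves $0$ and $\neg$, and sends the three members of each frame either to a frame or to $0,y,\neg y$ in some order, for some $y \in Q$.
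\end{proposition}
\begin{proof}
  A morphism sends a partition of $1$ into three parts to another such partition, possibly with zero parts; this is the stated condition. Conversely, call $u,v$ orthogonal when $u \odot v$ and $u \wedge v=0$. Unless $u=0$, $v=0$ or $v=\neg u$, they then form a frame with $\neg(u \vee v)$. So the condition implies that $f$ preserves orthogonal pairs and their joins. Let $x \odot y$ generate the finite Boolean algebra $B$. The atoms of $B$ have pairwise orthogonal images, which lie in a Boolean subalgebra $C$ of $Q$. By induction $f$ maps $B$ into $C$, preserving disjoint joins and $1$. Thus it is a homomorphism $B \to C$.
\end{proof}

With Theorem~\ref{thm:geometry}, this makes the category of piecewise Boolean algebras equivalent to that of oriented piecewise Boolean geometries, where a morphism is a function $P(G,\sigma) \to P(G',\sigma')$ as in the proposition.

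Call two orientations \emph{equivalent} when, at each point, they either agree on all lines or disagree on all lines.

\begin{theorem}\label{thm:classification}
  Let $L=\Sub(P)$ for a piecewise Boolean algebra $P$.
  \begin{enumerate}[(a)]
    \item Isomorphism classes of piecewise Boolean algebras $Q$ with $\Sub(Q) \cong L$ correspond bijectively to orbits of $\Aut(L)$ on the equivalence classes of orientations of $G(L)$.
    \item These equivalence classes are permuted freely and transitively by the group $\prod_a \{\pm 1\}^{C_a}/\{\pm 1\}$, where $a$ ranges over the nonmaximal atoms and $C_a$ is the set of components of $\Gamma_a$.
    \item Every isomorphism $\Sub(P) \to \Sub(Q)$, for every $Q$, is induced by an isomorphism $P \to Q$ if and only if each $\Gamma_a$ is connected or empty.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Write $G=G(L)$. Since $L \cong \Flat(G)$, we may identify $\Aut(L)$ with $\Aut(G)$. By Theorem~\ref{thm:geometry}, the algebras in (a) are, up to isomorphism, the $P(G,\sigma)$. A bijection $P(G,\sigma) \to P(G,\tau)$ preserving $0$ and $\neg$ has the form $(a,\varepsilon) \mapsto (\varphi(a),\delta(a)\varepsilon)$, for a permutation $\varphi$ of the points and signs $\delta(a)$. By Proposition~\ref{prop:morphisms} it is an isomorphism exactly when it matches up the frames. That means that $\varphi \in \Aut(G)$ and
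  \[
    \tau(\varphi(a),\varphi[l]) = \delta(a)\,\sigma(a,l) \qquad\text{whenever } a \in l.
  \]
  So $\varphi \in \Aut(L)$ is induced by an isomorphism $P(G,\sigma) \to P(G,\tau)$ exactly when it carries the class of $\sigma$ to that of $\tau$. This proves (a).

  If $\sigma$ is an orientation, a signing $\tau$ is one precisely when $l \mapsto \sigma(a,l)\tau(a,l)$ is constant on each component of each $\Gamma_a$. This gives (b). For (c), if there is only one class, every $\varphi$ is induced. If there is a second class, the identity of $L$ is not induced by an isomorphism from $P$ to the corresponding algebra.
\end{proof}

For example, let $G$ consist of $k \geq 2$ lines through one common point. A class of orientations divides these lines into two unlabelled groups, possibly with one empty. So exactly $\lfloor k/2 \rfloor + 1$ nonisomorphic algebras have domain $\Flat(G)$. The rigidity theorem of Harding and Navara~\cite{hardingnavara} therefore does not extend from orthomodular posets to piecewise Boolean algebras, contrary to~\cite[Theorem~3]{heunen}; part (c) says exactly when its conclusion survives. It fails even for the motivating example, the algebra $\Proj(H)$ of projections on a complex Hilbert space $H \neq 0$, where commeasurable means commuting.

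\begin{corollary}
  If $\dim H \neq 3$, every piecewise Boolean algebra with the same domain as $\Proj(H)$ is isomorphic to it. If $\dim H=3$, there is one with the same domain that has a morphism to $\{0,1\}$, although $\Proj(H)$ has none.
\end{corollary}
\begin{proof}
  If $\dim H \leq 2$ there are no lines. Let $\dim H \geq 4$. The lines through $[p]$ arise by splitting $p$ or $1-p$ into two orthogonal parts. Splittings of $p$ commute with splittings of $1-p$, so $\Gamma_{[p]}$ is connected if both have rank at least two. Otherwise we may assume that $p$ has rank one. Each splitting of $1-p$ commutes with one that has a part of rank one. Any two of the latter commute with a third, because $1-p$ has rank at least three. So $\Gamma_{[p]}$ is connected again, and Theorem~\ref{thm:classification}(c) applies.

  If $\dim H=3$, no two distinct lines are compatible, so every signing is an orientation. Choose $\sigma$ to be positive at exactly one point of each line. Sending every $(a,1)$ to $1$ and every $(a,-1)$ to $0$ defines a morphism $P(G,\sigma) \to \{0,1\}$ by Proposition~\ref{prop:morphisms}. That $\Proj(H)$ has no such morphism is the Kochen--Specker theorem~\cite{kochenspecker}.
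\end{proof}

Orientability also has a meaning without coherence: it is the exact condition under which~\cite[Lemma~7(b)]{heunen} holds.

\begin{proposition}
  A piecewise Boolean domain $L$ is orientable if and only if there is a functor $F$ from $L$ to Boolean algebras with isomorphisms $\Sub(F(x)) \cong \down x$ natural in $x$, where $\Sub$ acts by direct image.
\end{proposition}
\begin{proof}
  Given (6), choose signs $\sigma(a,l)$ on the covers $l$ of each atom $a$ that differ on a bounded pair exactly when it is opposite. Each $\down x$ is a coherent piecewise Boolean domain, whose geometry is a flat oriented by $\sigma$. By Lemma~\ref{lem:domain} and Theorem~\ref{thm:geometry}, $F(x)=P_{\At(x)}$ is a Boolean algebra whose subalgebras are the $F(y)$ for $y \leq x$. Let $F$ act on arrows by inclusion.

  Conversely, let $F$ be given. For compact $x \neq 0$ the algebra $F(x)$ is finite. By naturality its image in $F(y)$, for $y \geq x$, has an isomorphic lattice of subalgebras and hence the same size. So $F(x \leq y)$ is injective. For a cover $l$ of an atom $a$, consider the element of $F(a)$ that becomes an atom in $F(l)$. By Lemma~\ref{lem:sides} in $F(l \vee m)$, it differs for a bounded pair $l,m$ exactly when that pair is opposite. Hence (6) holds.
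\end{proof}

\section{Orthomodular lattices}\label{sec:oml}

For strict orientations every two lines through a point constrain each other, so long loops play no role. Consider the axiom:
\begin{enumerate}
  \item[(O)] among any three lines through a point, either no pairs or exactly two pairs are opposite.
\end{enumerate}

\begin{lemma}\label{lem:strict}
  A geometry has a strict orientation if and only if it satisfies \textup{(O)}, and any two strict orientations are equivalent.
\end{lemma}
\begin{proof}
  Of three signs, either no pairs or exactly two pairs differ, so (O) is necessary. Conversely, fix a line $l_0$ through $a$, and put $\sigma(a,l)=-1$ just when $l$ is opposite to $l_0$. Applying (O) to $l_0,l,m$ shows that $\sigma$ is strict. Up to the sign of $l_0$, this choice was forced.
\end{proof}

Under (O), the lines through a point $a$ thus fall into two \emph{sides}, possibly empty. A \emph{star at $a$} is the union of $\{a\}$ with all lines on one side. The following axiom expresses the existence of meets; compare the criterion by least upper bounds of directions in~\cite[Theorem~2.12]{hardinglindenhovius}.
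\begin{enumerate}
  \item[(L)] Stars at two incompatible points are either disjoint or intersect in a star.
\end{enumerate}

\begin{theorem}\label{thm:oml}
  A geometry is that of:
  \begin{enumerate}[(a)]
    \item an orthomodular poset precisely if it satisfies \textup{(T)} and \textup{(O)};
    \item a Boolean algebra precisely if, in addition to \textup{(T)} and \textup{(O)}, any two points are compatible;
    \item an orthomodular lattice precisely if it satisfies \textup{(T)}, \textup{(O)} and \textup{(L)}.
  \end{enumerate}
  A poset consists of the Boolean subalgebras of an orthomodular lattice precisely if it is a coherent piecewise Boolean domain whose geometry satisfies \textup{(O)} and \textup{(L)}.
\end{theorem}
\begin{proof}
  Parts (a) and (b) follow from Lemmas~\ref{lem:omp} and~\ref{lem:strict}. For (c), we show that an orthomodular poset $A$ is a lattice exactly when $G(A)$ satisfies (L). For $x \neq 0,1$ put $\St(x)=\{[w] \mid 0 < w \leq x\}$. This is the union of $\{[x]\}$ with the lines whose frame contains $\neg x$, so the sets $\St(x)$ are the stars. Elements over compatible points always have a meet. So let $[x]$ and $[y]$ be incompatible. We cannot have $w \leq x$ and $\neg w \leq y$, since then $\neg y \leq x$. Hence
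  \[
    \St(x) \cap \St(y) = \{[w] \mid 0 < w \leq x \text{ and } w \leq y\}.
  \]
  If $x \wedge y$ exists, this set is empty or equals $\St(x \wedge y)$. If it is empty, then $x \wedge y=0$.

  Suppose it equals $\St(d)$. Then $d$ or $\neg d$ lies below both $x$ and $y$. If $\neg d \leq x$, then $[x] \in \St(d) \subseteq \St(y)$, against incompatibility. So $d \leq x,y$. Any nonzero $w \leq x,y$ has $w \leq d$ or $\neg w \leq d$. The latter puts both $w$ and $\neg w$ below $x$, forcing $x=1$. Hence $d = x \wedge y$, proving (c).

  In the last statement, necessity follows from (c) and Proposition~\ref{prop:necessary}. For sufficiency, Lemma~\ref{lem:domain} provides (T) and identifies the poset with the flats of its geometry. By (c) and Lemma~\ref{lem:omp}, these are the Boolean subalgebras of an orthomodular lattice.
\end{proof}

Part (b) describes Boolean algebras without reference to directions. Harding and Lindenhovius also suggested that finitely many forbidden configurations might suffice~\cite[Remark~2.18]{hardinglindenhovius}, and they do. Say that one geometry \emph{contains} another when the points of the second inject into those of the first, sending lines to lines.

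\begin{corollary}\label{cor:forbidden}
  There is a finite list of geometries, each with at most $19$ points, with the following property. A geometry satisfying \textup{(T)} in which any two points are compatible is that of a Boolean algebra if and only if it contains no member of the list.
\end{corollary}
\begin{proof}
  Under (T), two lines $l,m$ through $a$ are opposite exactly when each point of $l \setminus \{a\}$ is collinear with each point of $m \setminus \{a\}$. Indeed, in that case they lie in a plane, and $a$ cannot be a corner, as the lines would then contain two midpoints.

  Suppose (O) fails for three lines, so that one or three of their pairs are opposite. Start with their seven points. For each opposite pair, add its plane, which takes at most two more points. For each other pair, pick non-collinear points on the two lines and add a plane with these as midpoints, which takes at most five. With the lines inside it, the resulting set $W$ is a geometry with at most $19$ points. Let the list consist of all $W$ that arise like this, up to isomorphism. By Theorem~\ref{thm:oml}(b), it remains to show that the geometry of a Boolean algebra contains no such $W$.

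  Suppose it did. The image of a plane of $W$ is generated along its six lines by a triangle. By (T) it lies in a plane, and so equals that plane, with the same midpoints. Hence opposite pairs among the three lines remain opposite. The chosen non-collinear points remain non-collinear, so the other pairs do not become opposite. This contradicts (O).
\end{proof}

The list is not empty. Take the projective space of dimension three over the field with two elements, and discard the seven lines in one hyperplane. The other fourteen projective planes become planes in our sense. They contain every triangle and every pair of points, yet the four remaining lines through a point of the hyperplane are pairwise opposite.

\section{Future work}\label{sec:future}

Several questions suggest themselves.

\begin{itemize}
  \item Piecewise complete Boolean algebras and piecewise C*-algebras~\cite{vdbergheunen} have their own posets of commeasurable subalgebras. Are coherence and orientability again the only obstructions, once every downset has the right form?

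  \item A finite domain may have exponentially many classes of orientations. How hard is it to decide whether one of the resulting algebras embeds in a Boolean algebra?

  \item In the example following Corollary~\ref{cor:forbidden}, two non-collinear points lie in two planes. If a finite geometry satisfies (T), and any two non-collinear points lie in exactly one plane, must it come from a Boolean algebra?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{vdbergheunen}
B.~van~den Berg and C.~Heunen.
\newblock Noncommutativity as a colimit.
\newblock {\em Applied Categorical Structures}, 20:393--414, 2012.

\bibitem{fgr}
D.~J. Foulis, R.~J. Greechie, and G.~T. R{\"u}ttimann.
\newblock Filters and supports in orthoalgebras.
\newblock {\em International Journal of Theoretical Physics}, 31:789--807, 1992.

\bibitem{gkm}
G.~Gr{\"a}tzer, K.~M. Koh, and M.~Makkai.
\newblock On the lattice of subalgebras of a {B}oolean algebra.
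\newblock {\em Proceedings of the American Mathematical Society}, 36:87--92, 1972.

\bibitem{harary}
F.~Harary.
\newblock On the notion of balance of a signed graph.
\newblock {\em Michigan Mathematical Journal}, 2:143--146, 1953.

\bibitem{hhln}
J.~Harding, C.~Heunen, B.~Lindenhovius, and M.~Navara.
\newblock Boolean subalgebras of orthoalgebras.
\newblock {\em Order}, 36:563--609, 2019. arXiv:1711.03748.

\bibitem{hardinglindenhovius}
J.~Harding and B.~Lindenhovius.
\newblock Orthogeometries and {AW*}-algebras.
\newblock arXiv:1908.11401, 2019.

\bibitem{hardingnavara}
J.~Harding and M.~Navara.
\newblock Subalgebras of orthomodular lattices.
\newblock {\em Order}, 28:549--563, 2011. arXiv:1009.4433.

\bibitem{heunen}
C.~Heunen.
\newblock Piecewise {B}oolean algebras and their domains.
\newblock In {\em ICALP 2014}, volume 8573 of {\em Lecture Notes in Computer Science}, pages 208--219. Springer, 2014. arXiv:1404.6277.

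\bibitem{kalmbach}
G.~Kalmbach.
\newblock {\em Orthomodular Lattices}.
\newblock Academic Press, 1983.

\bibitem{kochenspecker}
S.~Kochen and E.~P. Specker.
\newblock The problem of hidden variables in quantum mechanics.
\newblock {\em Journal of Mathematics and Mechanics}, 17:59--87, 1967.

\bibitem{plotkin}
G.~D. Plotkin.
\newblock $\mathbb{T}^\omega$ as a universal domain.
\newblock {\em Journal of Computer and System Sciences}, 17:209--236, 1978.

\bibitem{ptak}
P.~Pt{\'a}k and S.~Pulmannov{\'a}.
\newblock {\em Orthomodular Structures as Quantum Logics}.
\newblock Kluwer, 1991.

\bibitem{sachs}
D.~Sachs.
\newblock The lattice of subalgebras of a {B}oolean algebra.
\newblock {\em Canadian Journal of Mathematics}, 14:451--460, 1962.

\end{thebibliography}

\end{document}
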